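# Bounded Edit Distance Has Constant Sign-Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $k$-Edit Distance matrix has sign-rank $2^{O(k^2)}$, for strings of any length over any alphabet. Equivalently, the problem has an unbounded-error protocol of cost $O(k^2)$. The best earlier bound known to us is $n^{O(k)}$ for strings of length $n$. Göös, Harms, Imbach, and Sokolov removed the dependence on $n$ for Hamming distance by compressing each string to a few real numbers and evaluating a fixed polynomial in them. We make this strategy work in the presence of insertions and deletions. Our bound extends to all matrices that reduce to $k$-Edit Distance.

## 1 Introduction

Suppose we want to store strings as points in $\mathbb R^d$, so that the strings within $k$ typos of any query are exactly the points on one side of a hyperplane. For $k=0$, three dimensions suffice: number the strings, and note that $\frac12-(i-j)^2$ is positive only when $i=j$. In general, the dimension needed is a *sign-rank*. For a boolean matrix $P$, the sign-rank $\operatorname{rank}_\pm(P)$ is the least rank of a real matrix that is positive where $P=1$ and negative where $P=0$.

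Let $\operatorname{ed}(x,y)$ be the least number of insertions, deletions, and substitutions that turn $x$ into $y$. The matrices $\mathsf{ED}_k^n$ and $\mathsf{ED}_{\le k}^n$ have rows and columns indexed by the strings of length at most $n$ over a finite alphabet $\Sigma$. They indicate whether $\operatorname{ed}(x,y)=k$ and whether $\operatorname{ed}(x,y)\le k$, respectively. We show that the dimension need not grow with $n$ or with $\Sigma$.

> **Theorem 1.1.** For all $n,k\ge1$ and every finite alphabet, $\mathsf{ED}_k^n$ and $\mathsf{ED}_{\le k}^n$ have sign-rank $2^{O(k^2)}$.

**Generalization.** A sign-rank bound does not automatically pass to boolean combinations. One intersection can increase sign-rank exponentially [BJ26], and it is open whether it can turn constant sign-rank into unbounded sign-rank [HHPTZ22, BJ26]. Our proof gives a stronger representation, which survives such operations. Recall that the *support-rank* of $P$ is the least rank of a real matrix with the same zero entries as $P$.

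> **Theorem 1.2.** Let $k,r,q\ge1$. Suppose $P$ is computed by a deterministic protocol making $q$ oracle queries, each to Edit Distance with threshold at most $k$, to Greater-Than, or to a matrix of support-rank at most $r$. Then $\operatorname{rank}_\pm(P)\le(r2^{k^2})^{O(q)}$, whatever the size of the queries.

### 1.1 Context and Consequences for Edit Distance

**Hamming distance.** Hatami, Hatami, Pires, Tao, and Zhao [HHPTZ22] conjectured that the sign-rank of bounded Hamming distance grows with $n$. Göös, Harms, Imbach, and Sokolov [GHIS25] refuted this with a bound of $2^{O(k)}$. They write the distance as the rank of $\operatorname{Diag}(x)-\operatorname{Diag}(y)$, compress to a $k\times k$ matrix, and expand its determinant as an inner product.

Their work does not treat edit distance. An edit can shift every later letter, so $0101\cdots$ and $1010\cdots$ have edit distance at most 2 although their diagonal difference has full rank. Nor does edit distance embed into Hamming space with constant distortion [KN06, OAI26]. This leaves the following question, which Theorem 1.1 settles.

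> **Question 1.3.** For constant $k$, is the sign-rank of $\mathsf{ED}_k^n$ bounded independently of $n$?

We do not know of an explicit earlier statement of this question. The earlier bound of $n^{O(k)}$, for a fixed alphabet, is elementary: each row has $s=n^{O(k)}$ ones, and a univariate polynomial of degree $2s$ can single them out.

**Communication.** Exact sketches for edit distance have been studied extensively, and the sizes in that line of work grow with $n$ [BZ16, KS24]. The embedding of [CGK16] gives a public-coin protocol of cost independent of $n$, but it only distinguishes distance $k$ from distance $\Omega(k^2)$. Unbounded-error private-coin cost equals $\log\operatorname{rank}_\pm\pm O(1)$ [PS86], so Theorem 1.1 solves the exact problem in that model with $O(k^2)$ bits. Over large alphabets we also give a lower bound of $\Omega(k^{1/3})$ bits (Proposition 4.1). We do not determine the optimal exponent.

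## 2 Technique: Degree-Rank

We take our plan from [GHIS25]. Each player compresses their string to a bounded number of fingerprints. A fixed polynomial in the fingerprints is linearized by a Veronese map, and tests are combined by letting one term dominate another.

Their proof asks whether the polynomial *vanishes*. We ask *how large* it is, because its size can also reveal where two strings first differ.

Let $R=\mathbb R[\lambda,\lambda^{-1}]$, and think of $\lambda$ as a huge number. The degree of $f\in R$ is its largest exponent, with $\deg0=-\infty$. Write $f\asymp\lambda^e$ if $f$ has degree $e$ and a *positive* leading coefficient. All matrices below are finite.

> **Definition 2.1 (Degree-Rank).** For an integer matrix $E$, let $\operatorname{drank}(E)$ be the least $d$ for which there are vectors $u_x,v_y\in R^d$ with
> $$\forall x,y:\qquad\langle u_x,v_y\rangle\asymp\lambda^{E(x,y)}.$$

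This is a positive variant of the Kapranov rank from tropical geometry [DSS05].

**Why degree-rank?** It is well behaved under entry-wise sums and maxima, which is what we need to simulate a dynamic program.

**Fact 2.2.** If $E$ and $E'$ have degree-ranks $d$ and $d'$, then
$$\operatorname{drank}(\max(E,E'))\le d+d',\qquad\operatorname{drank}(E+E')\le dd',\qquad\operatorname{drank}(cE+c')\le d$$
for all integers $c\ge1$ and $c'$.

*Proof.* For the first bound, concatenate the vectors; positive leading coefficients cannot cancel. For the second, take tensor products. For the third, replace $\lambda$ by $\lambda^c$ and multiply each $u_x$ by $\lambda^{c'}$. ∎

### 2.1 From Degree-Rank to Sign-Rank via Races

> **Definition 2.3 (Race).** A *race* for a boolean matrix $P$ is a pair of integer matrices $(E_0,E_1)$ with $E_1>E_0$ where $P=1$, and $E_0>E_1$ where $P=0$. Let $\operatorname{race}(P)$ be the minimum of $\operatorname{drank}(E_0)+\operatorname{drank}(E_1)$ over all races for $P$.

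Negating $P$, or copying or deleting rows and columns, does not increase $\operatorname{race}(P)$. The next lemma extends the reduction lemma of [GHIS25, Section 2.1], which builds on [HHPTZ22]. Related ideas appear in the rational approximations of [BRS95] and the max-plus threshold functions of [HP15].

> **Lemma 2.4.**
> 1. $\operatorname{rank}_\pm(P)\le\operatorname{race}(P)$.
> 2. If $P$ equals $P_0$ where $Q=0$ and equals $P_1$ where $Q=1$, then $\operatorname{race}(P)\le\operatorname{race}(Q)\cdot\max_i\operatorname{race}(P_i)$.
> 3. Constant matrices and Greater-Than have $\operatorname{race}\le2$. A matrix of support-rank $r$ has $\operatorname{race}\le r^2+2$.

*Proof.* (1) Let $A_0,A_1$ be the matrices of inner products realizing an optimal race. The leading coefficient of $A_1-A_0$ is positive where $P=1$ and negative elsewhere. Substitute a sufficiently large real number for $\lambda$.

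(2) Take optimal races $(G_0,G_1)$ for $Q$ and $(E_0^i,E_1^i)$ for $P_i$. Set
$$E_b=\max\big(cG_0+E_b^0,\ cG_1+E_b^1\big).$$
For large $c$, both maxima at $(x,y)$ are attained by the term with index $Q(x,y)$. Hence $(E_0,E_1)$ is a race for $P$. By Fact 2.2, its cost is at most $\sum_i\operatorname{drank}(G_i)\operatorname{race}(P_i)$.

(3) Constant matrices are immediate. To test $a\ge b$ for integers, take $E_1=2a+1$ and $E_0=2b$. If a real matrix $A$ of rank $r$ has the same support as $P$, then $\lambda^2A(x,y)^2+1\asymp\lambda^{2P(x,y)}$. So $E_1=2P$ has degree-rank at most $r^2+1$, and we take $E_0=1$. ∎

### 2.2 From Fingerprints to Low Rank via Representations

Let $\Gamma$ be a finite alphabet, identified with a set of real numbers. A *representation* assigns a matrix $\rho(\gamma)\in\mathrm{GL}_d(R)$ to each letter. As in matrix fingerprinting [KR87], we extend it to strings by $\rho(x)=\rho(x_1)\rho(x_2)\cdots$.

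> **Definition 2.5 (Kernel).** A *kernel of dimension $d$* is a function on pairs of strings of the form
> $$K(x,y)=\alpha^T\rho(x)^{-1}\rho(y)\,\beta,\qquad\alpha,\beta\in R^d.$$

A kernel is an inner product of a vector depending on $x$ with a vector depending on $y$. It also ignores common prefixes:
$$K(ux,uy)=K(x,y).\tag{1}$$
Given kernels of dimensions $d$ and $d'$, any linear combination is a kernel of dimension $d+d'$, by a direct sum. Their product is a kernel of dimension $dd'$, by a tensor product. These two rules are our form of the Veronese map.

Our basic kernel is a weighted version of Fox's free derivative [Fox53]. Write $z_{<j}=z_1\cdots z_{j-1}$.

> **Lemma 2.6.** Let $(\rho,\alpha,\beta)$ define a kernel of dimension $d$. For an integer $v\ge1$ and any $F\colon\Gamma\to R^{d\times d}$, put
> $$S(z)=\sum_{j=1}^{|z|}\lambda^{-v(j-1)}\rho(z_{<j})F(z_j)\rho(z_{<j})^{-1}.$$
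> Then the following is a kernel of dimension $2d$:
> $$\Delta_v[F](x,y)=\lambda^{v|x|}\,\alpha^T\rho(x)^{-1}\big(S(x)-S(y)\big)\rho(y)\,\beta.$$

*Proof.* Define a representation by
$$\rho'(\gamma)=\begin{pmatrix}\lambda^{-v}\rho(\gamma)&F(\gamma)\rho(\gamma)\\0&\rho(\gamma)\end{pmatrix}.$$
Induction on $|z|$ gives the first identity below, and the second follows from it:
$$\rho'(z)=\begin{pmatrix}\lambda^{-v|z|}\rho(z)&S(z)\rho(z)\\0&\rho(z)\end{pmatrix},\qquad\rho'(z)^{-1}=\begin{pmatrix}\lambda^{v|z|}\rho(z)^{-1}&-\lambda^{v|z|}\rho(z)^{-1}S(z)\\0&\rho(z)^{-1}\end{pmatrix}.$$
The upper right block of $\rho'(x)^{-1}\rho'(y)$ is therefore $\lambda^{v|x|}\rho(x)^{-1}(S(y)-S(x))\rho(y)$. Take $\alpha'=(-\alpha,0)$ and $\beta'=(0,\beta)$. ∎

When $d=1$, $\rho=\alpha=\beta=1$, and $F=f$ is real-valued, we denote this 2-dimensional kernel by $\delta_v[f]$. For strings of equal length, it is a multiple of $\sum_j\lambda^{-vj}(f(x_j)-f(y_j))$. This is a $1\times1$ rank compression in the sense of [GHIS25], with geometrically decreasing weights in place of generic ones.

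## 3 Sign-Rank of $k$-Edit Distance

It is convenient to work with deletions only. Let $\operatorname{lcs}(x,y)$ be the length of a longest common subsequence. For $p,q\ge0$ and strings of length at most $n$, define
$$\mathsf{DEL}_{p,q}(x,y)=1\iff|x|-p=|y|-q\le\operatorname{lcs}(x,y).$$

> **Theorem 3.1.** For every length and alphabet, $\operatorname{race}(\mathsf{DEL}_{p,q})=2^{O((p+1)(q+1))}$.

In particular, deciding whether $y$ arises from $x$ by $k$ deletions has sign-rank $2^{O(k)}$.

Substitutions are handled by a standard blow-up (see [Tis08]). Let $\hat x=x_1\#x_2\#\cdots x_{|x|}\#$, where $\#$ is a new letter.

**Lemma 3.2.** $\operatorname{lcs}(\hat x,\hat y)=|x|+|y|-\operatorname{ed}(x,y)$.

*Proof.* An alignment is a sequence of index pairs $(i,j)$, strictly increasing in both coordinates. If $m$ pairs have $x_i=y_j$ and $s$ pairs do not, its cost is $|x|+|y|-2m-s$. So we must show that $\operatorname{lcs}(\hat x,\hat y)=\max(2m+s)$.

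Given an alignment, match the two $\#$'s following each pair, and also match the letters when they agree. This gives a common subsequence of length $2m+s$.

Conversely, take a common subsequence of $\hat x,\hat y$, and project each match to its index pair $(i,j)$. Two matches can share a coordinate only if they are a letter match followed immediately by a $\#$ match. Discard the $\#$ match in every such case. What remains is an alignment, and each discarded match is charged to a different pair of equal letters. Hence the subsequence has length at most $(m+s)+m$. ∎

*Proof of Theorem 1.1.* Using $O(k)$ Greater-Than queries, determine $t=|x|-|y|$, or learn that $|t|>k$ and reject. By Lemma 3.2,
$$\mathsf{ED}^n_{\le k}(x,y)=\mathsf{DEL}_{k+t,\,k-t}(\hat x,\hat y).$$
Since $(k+t+1)(k-t+1)\le(k+1)^2$, Theorem 3.1 and Lemma 2.4 give
$$\operatorname{race}(\mathsf{ED}^n_{\le k})=2^{O((k+1)^2)}\qquad\text{for all }k\ge0.\tag{2}$$
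The same bound follows for $\mathsf{ED}^n_k=\mathsf{ED}^n_{\le k}\wedge\neg\mathsf{ED}^n_{\le k-1}$. Now apply Lemma 2.4(1). ∎

### 3.1 Greedy Scripts

Fix $p,q,n$, and let $N=n+p+q+1$. Pad the inputs with two new letters, setting $X=x\triangleright^{p+1}$ and $Y=y\triangleleft^{q+1}$. Call a pair of strings *split* if both are nonempty and their first letters differ.

A *script* is a word $\sigma$ over $\{\mathsf L,\mathsf R\}$ with $i\le p$ copies of $\mathsf L$ and $j\le q$ copies of $\mathsf R$. Its *type* is $(i,j)$. To run it, first remove the longest common prefix of $X$ and $Y$. Then, for each instruction, delete the first letter of the left string ($\mathsf L$) or the right string ($\mathsf R$), and again remove the longest common prefix.

The remaining pair is the *state* of $\sigma$. Padding letters never match, so at least one survives on each side, and every state is split.

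Let $c_\sigma$ be the number of matches made, and let $\ell_\sigma$ be the length of the left string in the state. Both depend on $(x,y)$. If $\sigma$ has type $(i,j)$ and $\sigma'$ is $\sigma$ without its last instruction, then
$$c_\sigma=\min\{c\ge c_{\sigma'}:X_{i+c+1}\ne Y_{j+c+1}\},\qquad\ell_\sigma=|X|-i-c_\sigma.\tag{3}$$
For the empty script, read $c_{\sigma'}$ as $0$. Let $\ell^*(x,y)$ be the minimum of $\ell_\sigma$ over all scripts of type $(p,q)$.

**Lemma 3.3.** If $|x|-p=|y|-q$, then $\mathsf{DEL}_{p,q}(x,y)=1$ if and only if $\ell^*(x,y)\le p+1$.

*Proof.* Put $c=|x|-p$. By (3), $\ell^*\le p+1$ says that some script of type $(p,q)$ makes at least $c$ matches. This implies $\operatorname{lcs}(x,y)\ge c$.

For the converse we may assume $c>0$. Take a common subsequence of length $c$, and read its $p+q$ deletions from left to right as a script $\sigma$. Let $b_t$ be the number of its matches before deletion $t+1$, with $b_{-1}=0$ and $b_{p+q}=c$. If the first $t$ instructions have type $(i,j)$, then $X_{i+s}=Y_{j+s}$ for $b_{t-1}<s\le b_t$. By (3) and induction, running these $t$ instructions makes at least $b_t$ matches. Hence $c_\sigma\ge c$. ∎

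Neither player knows where a script makes its deletions. Nevertheless, suitably weighted sums of the $\ell_\sigma$ have bounded degree-rank. We prove this in Section 3.3.

> **Proposition 3.4.** For every $M\ge1$ there are integers $w_0,\dots,w_{p+q}\ge2$, with $w_e>Mw_{e+1}$ for $e<p+q$, such that the following holds. For every nonempty prefix-closed set $T$ of scripts and every $\mu\colon T\to\{2,3,4\}$,
> $$\operatorname{drank}\Big(\sum_{\sigma\in T}\mu(\sigma)\,w_{|\sigma|}\,\ell_\sigma\Big)\le16^{4|T|}.$$

### 3.2 Proof of Theorem 3.1

We simulate the furthest-reaching-path algorithm of [Ukk85, Mye86, LV88], which keeps one script of each type.

A *wavefront* is a choice of a *kept* script $\kappa_{i,j}$ for all $0\le i\le p$ and $0\le j\le q$. The script $\kappa_{0,0}$ is empty. Every other $\kappa_{i,j}$ is one of the candidates $\kappa_{i-1,j}\mathsf L$ (available if $i\ge1$) and $\kappa_{i,j-1}\mathsf R$ (available if $j\ge1$). When both are available, the other candidate is *dropped*.

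There are $2^{pq}$ wavefronts. Put $s=(p+1)(q+1)$. The kept and dropped scripts of a wavefront $W$ form a prefix-closed set $T_W$ of size at most $2s$.

Call $W$ *correct* for $(x,y)$ if no kept script has larger $\ell$ than the dropped script of the same type.

**Claim 3.5.** In a correct wavefront, each $\kappa_{i,j}$ minimizes $\ell_\sigma$ among all scripts of type $(i,j)$.

*Proof.* Within a type, minimizing $\ell_\sigma$ means maximizing $c_\sigma$. We use induction on $i+j$. Consider a script $\sigma\mathsf L$ of type $(i,j)$; the case $\sigma\mathsf R$ is symmetric. By induction, $c_\sigma\le c_{\kappa_{i-1,j}}$. The minimum in (3) is monotone in $c_{\sigma'}$, so $c_{\sigma\mathsf L}\le c_{\kappa_{i-1,j}\mathsf L}$. By correctness, this is at most $c_{\kappa_{i,j}}$. ∎

We want to keep scripts with small $\ell$, but a maximum of positively weighted sums favours large $\ell$. We therefore put the larger weight on the *dropped* scripts.

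Take the weights of Proposition 3.4 with $M=8sN$. For $\theta\in\{0,1\}$, define
$$E_W^\theta=\sum_{\sigma\in T_W}\mu(\sigma)w_{|\sigma|}\ell_\sigma,\qquad\mu(\sigma)=\begin{cases}4&\text{if $\sigma$ is dropped,}\\2+\theta&\text{if }\sigma=\kappa_{p,q},\\2&\text{otherwise.}\end{cases}$$

**Claim 3.6.** For all $x,y,\theta$, every wavefront maximizing $E_W^\theta(x,y)$ is correct.

*Proof.* Suppose $W$ makes the wrong choice at $(i,j)$, and let $e=i+j$. Switch this choice, leaving the last instruction of every other kept script unchanged.

Scripts shorter than $e$ are unaffected. Among those of length $e$, only the two candidates at $(i,j)$ exchange roles. The coefficient 4 moves to the one with strictly larger $\ell$, whose coefficient was at most 3. This gains at least $w_e$. Longer scripts, if there are any, contribute between $0$ and $2s\cdot4\cdot Nw_{e+1}<w_e$, both before and after the switch. So the score strictly increases. ∎

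Let $H^\theta=\max_WE_W^\theta$. By Fact 2.2 and Proposition 3.4,
$$\operatorname{drank}(H^\theta)\le2^{pq}\cdot16^{8s}\le2^{33s}.$$
By Claim 3.6, both maxima may be restricted to correct wavefronts. For each of these, Claim 3.5 gives $E_W^1=E_W^0+w_{p+q}\ell^*$. Therefore
$$H^1=H^0+w_{p+q}\,\ell^*.$$
Since $w_{p+q}\ge2$, the matrices
$$E_0=H^1,\qquad E_1=H^0+w_{p+q}(p+1)+1$$
form a race for the predicate $\ell^*\le p+1$. Two Greater-Than queries check that $|x|-p=|y|-q$. Lemmas 3.3 and 2.4 now give $\operatorname{race}(\mathsf{DEL}_{p,q})\le2^{33s+3}$. ∎

### 3.3 Proof of Proposition 3.4

Suppose the inputs are $uax$ and $uby$, where $a\ne b$. To delete $a$, we would insert $\rho(u)\rho(a)\rho(u)^{-1}$ between $\rho(uax)^{-1}$ and $\rho(uby)$. The players do not know $u$, so in Lemma 2.6 each of them sums over all of their own prefixes. The terms before the mismatch cancel, and the terms after it are negligible.

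Two terms remain, one from each player. The next lemma separates them.

> **Lemma 3.7 (One Deletion).** Let $K$ be a kernel of dimension $d$. For every sufficiently large multiple $w$ of 3, there are kernels $K^{\mathsf L},K^{\mathsf R}$ of dimension $16d$ such that, for every split pair $(ax,by)$ of strings of length at most $N$,
> $$K^{\mathsf L}(ax,by)=\lambda^{w|ax|}\big((a-b)^2K(x,by)+\eta\big),$$
> $$K^{\mathsf R}(ax,by)=\lambda^{w|ax|}\big((a-b)^2K(ax,y)+\eta'\big),$$
> where $\eta,\eta'\in R$ depend on the pair and have negative degree.

*Proof.* Let $K$ be given by $(\rho,\alpha,\beta)$, let $v=w/3$, and let $\iota(\gamma)=\gamma$ for $\gamma\in\Gamma\subset\mathbb R$. Fix $F\colon\Gamma\to R^{d\times d}$ independent of $v$, and define
$$K_\pm=\delta_{2v}[\iota]\cdot\Delta_v[\iota F]-\tfrac12\Big(\delta_{2v}[\iota^2]\pm\delta_v[\iota]^2\Big)\cdot\Delta_v[F].$$
These are kernels of dimension $2\cdot2d+(2+4)\cdot2d=16d$.

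Evaluate them at a split pair $(ax,by)$. Put $\ell=|ax|$ and
$$A=\alpha^T\rho(ax)^{-1}F(a)\rho(by)\beta,\qquad B=\alpha^T\rho(ax)^{-1}F(b)\rho(by)\beta.$$
Write $O(\lambda^e)$ for an element of degree at most $e$. Separating the terms $j=1$ in Lemma 2.6 gives
$$\begin{aligned}\Delta_v[F]&=\lambda^{v\ell}\big(A-B+O(\lambda^{D-v})\big),\\\Delta_v[\iota F]&=\lambda^{v\ell}\big(aA-bB+O(\lambda^{D-v})\big),\\\delta_{v'}[f]&=\lambda^{v'\ell}\big(f(a)-f(b)+O(\lambda^{-v'})\big)\qquad(v'\in\{v,2v\}).\end{aligned}$$
Here $D$ can be chosen independently of $v$ and of the pair. Indeed, each omitted term is $\lambda^{-v(j-1)}$, with $j\ge2$, times one of finitely many elements of $R$ that do not involve $v$. We also take $D\ge\deg A,\deg B$ for all pairs.

Every product in $K_\pm$ carries the same factor $\lambda^{3v\ell}$. After removing it, what remains is $O(\lambda^{D-v})$ plus
$$(a-b)(aA-bB)-\tfrac12\big(a^2-b^2\pm(a-b)^2\big)(A-B).$$
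With the minus sign, this expression is
$$(a-b)(aA-bB)-b(a-b)(A-B)=(a-b)^2A.$$
With the plus sign, it is
$$(a-b)(aA-bB)-a(a-b)(A-B)=(a-b)^2B.$$
The error has negative degree once $v>D$.

Let $K^{\mathsf L}$ be $K_-$ with $F(\gamma)=\rho(\gamma)$, so that $A=K(x,by)$. Let $K^{\mathsf R}$ be $K_+$ with $F(\gamma)=\rho(\gamma)^{-1}$, so that $B=K(ax,y)$. ∎

*Proof of Proposition 3.4.* For $\sigma\in T$, let $E_\sigma$ be the sum of $\mu(\tau)w_{|\tau|}\ell_\tau$ over those $\tau\in T$ having $\sigma$ as a prefix. We construct kernels $K_\sigma$ such that, for all inputs,
$$K_\sigma(\text{state of }\sigma)\asymp\lambda^{E_\sigma}.\tag{4}$$
For $\tau\notin T$, let $E_\tau=0$, and let $K_\tau=\mathbf 1$ be the constant kernel of dimension 1.

We proceed by decreasing length $e=|\sigma|$, treating all of the finitely many pairs $(T,\mu)$ together. The kernels for length $e+1$ do not depend on $w_e$. So we can choose a positive multiple $w_e$ of 3, larger than $Mw_{e+1}$ if $e<p+q$, for which Lemma 3.7 applies to all of them and to $\mathbf 1$. Using the lemma with $w=w_e$, set
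$$K_\sigma=(K_{\sigma\mathsf L})^{\mathsf L}\cdot(K_{\sigma\mathsf R})^{\mathsf R}\cdot(\mathbf 1^{\mathsf L})^{\mu(\sigma)-2}.$$

Let $(ax',by')$ be the state of $\sigma$, so that $|ax'|=\ell_\sigma$. If $\sigma\mathsf L\in T$, its state is $(x',by')$ with the common prefix removed. By (1) and induction,
$$K_{\sigma\mathsf L}(x',by')\asymp\lambda^{E_{\sigma\mathsf L}}.$$
This also holds, trivially, if $\sigma\mathsf L\notin T$. We have $E_{\sigma\mathsf L}\ge0$ and $(a-b)^2>0$, while the error in Lemma 3.7 has negative degree. Hence the first factor of $K_\sigma$ is $\asymp\lambda^{w_e\ell_\sigma+E_{\sigma\mathsf L}}$.

In the same way, the second factor is $\asymp\lambda^{w_e\ell_\sigma+E_{\sigma\mathsf R}}$, and each copy of $\mathbf 1^{\mathsf L}$ is $\asymp\lambda^{w_e\ell_\sigma}$. Multiplying gives (4).

The dimensions satisfy $d_\sigma=16^{\mu(\sigma)}d_{\sigma\mathsf L}d_{\sigma\mathsf R}$. So the kernel $K_\varnothing$ of the empty script has dimension at most $16^{4|T|}$. By (1) and (4), $K_\varnothing(X,Y)\asymp\lambda^{E_\varnothing}$. Its two vectors depend only on $x$ and only on $y$, respectively, as Definition 2.1 requires. ∎

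## 4 Reductions and a Lower Bound

### 4.1 Reductions to Edit Distance Have Bounded Sign-Rank

An oracle protocol is a binary decision tree. Each inner node evaluates $Q(f(x),g(y))$ for an allowed matrix $Q$ and arbitrary maps $f,g$.

*Proof of Theorem 1.2.* By (2) and Lemma 2.4(3), every query has $\operatorname{race}\le C$, where $C=\max(2^{O(k^2)},r^2+2)$. Induction on the depth, using Lemma 2.4(2), gives $\operatorname{race}(P)\le2C^q$. Apply Lemma 2.4(1). ∎

### 4.2 The Dimension Is Superpolynomial in $k$

We use the theorem of Razborov and Sherstov [RS10] that the matrix
$$f_m(u,v)=\bigwedge_{i=1}^m\bigvee_{j=1}^{m^2}(u_{ij}\wedge v_{ij})$$
has sign-rank $2^{\Omega(m)}$.

> **Proposition 4.1.** If $|\Sigma|\ge k\ge3$ and $n\ge2k$, then $\mathsf{ED}_k^n$ and $\mathsf{ED}^n_{\le k}$ have sign-rank $2^{\Omega(k^{1/3})}$.

*Proof.* Let $m=\lfloor(k/3)^{1/3}\rfloor$. Use the letters $(i,j)\in[m]\times[m^2]$, together with a separate blank letter for each player.

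Alice's string $x$ has $m$ blocks. Block $i$ lists $(i,1),\dots,(i,m^2)$, with her blank replacing $(i,j)$ whenever $u_{ij}=0$. Bob builds his blocks from $v$ in the same way, reverses each one, and surrounds it with $m^2$ blanks on each side. He then appends blanks until $|y|=k+m$.

Let $h$ be the number of $i$ such that $u_{ij}=v_{ij}=1$ for some $j$. Because of the reversal, a common subsequence uses at most one letter from each block. So $\operatorname{ed}(x,y)\ge|y|-h$.

Equality is attained by placing each block of $x$ against a window of the corresponding padded block of $y$, shifted to match a common letter if there is one. Thus $\operatorname{ed}(x,y)=k+m-h$. Since $h\le m$, both matrices contain $f_m$ as a submatrix. ∎

## 5 A New Class and Open Problems

Let $\mathsf{RACE}$ be the class of communication problems with $\operatorname{race}=O(1)$. Following [GHIS25], write $\mathsf P^{\mathsf{SUPP}}$ for the problems that reduce to constant support-rank, and $\mathsf{UPP}_0$ for those of constant sign-rank. Lemma 2.4 shows that $\mathsf{RACE}$ is closed under reductions and that
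$$\mathsf P^{\mathsf{SUPP}}\subsetneq\mathsf{RACE}\subseteq\mathsf{UPP}_0.$$
The first inclusion is strict because Greater-Than is not in $\mathsf P^{\mathsf{SUPP}}$ [GHIS25, Section 5].

**Open Problem 5.1.** Is $\mathsf{RACE}=\mathsf{UPP}_0$? Equality would imply that constant sign-rank is preserved by intersections.

Our kernels have error terms that are small but need not vanish, so they give no bound on support-rank.

**Open Problem 5.2.** Is $k$-Edit Distance in $\mathsf P^{\mathsf{SUPP}}$ for every constant $k$?

The exponent $k^2$ in Theorem 1.1 comes from the number of scripts in a wavefront.

**Open Problem 5.3.** Does $k$-Edit Distance have sign-rank $2^{O(k)}$?

## References

- **[BJ26]** M. Bun, M. Juvekar. UPP$^{\rm cc}$ is not closed under intersection. arXiv:2610.37634, 2026.
- **[BRS95]** R. Beigel, N. Reingold, D. Spielman. PP is closed under intersection. *JCSS*, 1995.
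- **[BZ16]** D. Belazzougui, Q. Zhang. Edit distance: sketching, streaming, and document exchange. FOCS 2016.
- **[CGK16]** D. Chakraborty, E. Goldenberg, M. Koucký. Streaming algorithms for embedding and computing edit distance in the low distance regime. STOC 2016.
- **[DSS05]** M. Develin, F. Santos, B. Sturmfels. On the rank of a tropical matrix. In *Combinatorial and Computational Geometry*, 2005.
- **[Fox53]** R. Fox. Free differential calculus I. *Annals of Mathematics*, 1953.
- **[GHIS25]** M. Göös, N. Harms, V. Imbach, D. Sokolov. Sign-rank of $k$-Hamming Distance is constant. arXiv:2506.12022, 2025.
- **[HHPTZ22]** H. Hatami, P. Hatami, W. Pires, R. Tao, R. Zhao. Lower bound methods for sign-rank and their limitations. RANDOM 2022.
- **[HP15]** K. A. Hansen, V. Podolskii. Polynomial threshold functions and Boolean threshold circuits. *Information and Computation*, 2015.
- **[KN06]** S. Khot, A. Naor. Nonembeddability theorems via Fourier analysis. *Mathematische Annalen*, 2006.
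- **[KR87]** R. Karp, M. Rabin. Efficient randomized pattern-matching algorithms. *IBM J. Res. Dev.*, 1987.
- **[KS24]** M. Koucký, M. Saks. Almost linear size edit distance sketch. STOC 2024.
- **[LV88]** G. Landau, U. Vishkin. Fast string matching with $k$ differences. *JCSS*, 1988.
- **[Mye86]** E. Myers. An $O(ND)$ difference algorithm and its variations. *Algorithmica*, 1986.
- **[OAI26]** OpenAI. Edit distance in $\ell_1$: matching bounds up to constants in the exponent. Preprint, github.com/openai/math, 2026.
- **[PS86]** R. Paturi, J. Simon. Probabilistic communication complexity. *JCSS*, 1986.
- **[RS10]** A. Razborov, A. Sherstov. The sign-rank of AC$^0$. *SIAM J. Comput.*, 2010.
- **[Tis08]** A. Tiskin. Semi-local string comparison: algorithmic techniques and applications. *Mathematics in Computer Science*, 2008.
- **[Ukk85]** E. Ukkonen. Algorithms for approximate string matching. *Information and Control*, 1985.
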